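\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\Disc}{\mathbb D}
\newcommand{\n}{\mathfrak n}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tp}{\mathrm{top}}
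\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{center}
{\Large\bfseries Parabolic induction of skeins\\[2pt] and the quantum invariants of Levi subgroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Parabolic restriction compares the skein theories of a group $G$ and of a Levi subgroup $L$ on framed surfaces. We prove that in dimension three there is a comparison in the opposite direction, for every simple group and every Levi subgroup. Given an $L$-skein in a link complement, we construct a $G$-skein whose Reshetikhin--Turaev invariants are, in all colours at once, the Weyl antisymmetrisation of those of the $L$-skein. It follows that the Witten--Reshetikhin--Turaev invariant of any closed $3$-manifold for $L$ is the invariant for $G$ of one fixed skein, at all roots of unity of large prime order. For an integral homology sphere, the spaces $\cD_N$ spanned by the $\SL_N$-invariants of links therefore satisfy $\cD_m\cD_n\subseteq\cD_{m+n}$. In particular, the image of the Kauffman bracket skein module in the Habiro ring always contains a non-zero Laurent polynomial.
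\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
Quantum invariants of different ranks are not independent of each other. Jaeger's composition formula \cite{jaeger} computes the $\GL_{m+n}$-invariant of a link diagram from the $\GL_m$- and $\GL_n$-invariants of its subdiagrams. Turaev \cite{turaev} turned this formula into a coproduct on the HOMFLY skein algebra of a framed surface. G\'omez Garc\'ia \cite{gg} recently explained the coproduct as restriction along the parabolic subgroup with Levi factor $\GL_m\times\GL_n$, using the defect skein theory of Brown and Jordan \cite{bj}; see also \cite{bgjv}. He proposes the resulting maps as a tool for knot complements and the quantum $A$-polynomial.

These maps are two-dimensional in nature. Restriction to a Levi subgroup $L\subseteq G$ does not respect the braiding, and the subdiagrams in Jaeger's formula represent links other than the one we started from. So they leave open the following question.

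\begin{quote}
\emph{Fix a link or a closed $3$-manifold. Do its quantum invariants for $G$ contain its quantum invariants for $L$?}
\end{quote}

To give the question a meaning, one inserts Wilson lines. A \emph{$G$-skein} is a linear combination of ribbon graphs coloured by representations of the quantum group of $G$, with coefficients rational in a root of $q$. The invariants obtained by inserting all possible skeins are called \emph{descendants}. For a closed $3$-manifold they span a finite-dimensional space \cite{gjs}, and Garoufalidis and L\^e \cite{gl} proposed this space as the natural home of the quantum modularity conjecture.

Flat $L$-connections are flat $G$-connections, so one may hope to find the invariants for $L$ among the descendants for $G$. There is evidence for the maximal torus of $\SL_2$. The matrices of descendants computed by Garoufalidis and Zagier \cite{gz} are block triangular, with the constant $1$ in a corner. Berest and Samuelson \cite{bs} found the skein module of the unknot inside that of several knots, and related this to inhomogeneous recurrences for the coloured Jones polynomials. In \cite[\S3.2]{gl}, the constant $1$ is included among the generators of an explicit module that is expected to agree with the span of the descendants.

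In this paper we answer the question positively, for all $G$ and $L$, all links and all closed $3$-manifolds.

\subsection{Link complements}
Let $G$ be simple and simply connected, with Weyl group $W$, and let $L$ be a standard Levi subgroup. Write $w\cdot\lambda=w(\lambda+\rho)-\rho$. Let $W^L$ be the set of minimal representatives of $W_L\backslash W$, and let $\eta$ be the sum of the positive roots that are not roots of $L$.

Let $K\subset S^3$ be a framed oriented link with $m$ components and linking matrix $(l_{ij})$. For a $G$-skein $u$ in its complement, let $J_G(K;u)(\lambda)$ be the Reshetikhin--Turaev invariant of $K\cup u$, where $K$ is coloured by the dominant weights $\lambda=(\lambda_1,\dots,\lambda_m)$. We use the same notation for $L$. Our first result is proved in Section \ref{sec:links}.

\begin{theorem}\label{thm:links}
For every $L$-skein $v$ in the complement of $K$, there is a $G$-skein $u$ in the complement of $K$ such that, for all dominant weights $\lambda_1,\dots,\lambda_m$,
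\begin{equation}\label{eq:main}
J_G(K;u)(\lambda)=\sum_{w\in(W^L)^m}\sgn(w)\;q^{\sum_j(l_{jj}+1)(\eta,\,w_j\cdot\lambda_j)}\;J_L(K;v)(w\cdot\lambda).
\end{equation}
\end{theorem}

The skein $u$ is a finite sum and does not depend on $\lambda$. The terms on the right can be separated if we allow coefficients that are rational in $q^{\lambda}$ (Corollary \ref{cor:separate}). For example, the coloured Jones function of any knot is then a linear combination of its $\SL_3$-descendants. The product of two copies of it, in independent colours, is a linear combination of its $\SL_4$-descendants. When $L$ is a maximal torus, the theorem provides a skein whose insertion turns the invariants of any zero-framed knot into those of the unknot (Corollary \ref{cor:unknot}).

\subsection{Closed $3$-manifolds}
Write $\tau_G(M;u)$ for the Witten--Reshetikhin--Turaev invariant of a skein $u$ in a closed $3$-manifold $M$, in its projective version \cite{le}. We evaluate it at roots of unity of large prime order. Section \ref{sec:closed} recalls the definition, for $G$ and for $L$, and proves the following.

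\begin{theorem}\label{thm:closed}
Let $M$ be a closed connected oriented $3$-manifold and let $v$ be a linear combination of $L$-coloured framed links in $M$. There is a $G$-skein $u$ in $M$ such that
$$\tau_G(M;u)=\tau_L(M;v)$$
at all roots of unity of sufficiently large prime order.
\end{theorem}

Let $\cD_N(M)$ be the span of the functions $\tau_{\SL_N}(M;u)$ over $\bigcup_D\Q(q^{1/D})$. Here two functions are identified if they agree for all large primes. Let $\cD_1(M)$ be the ground field.

\begin{corollary}\label{cor:main}
Let $M$ be an integral homology sphere.
\begin{enumerate}
\item[(i)] Let $G_1,\dots,G_s$ be the simple factors of the derived group of $L$, with the invariant forms restricted from $G$. Let $v_i$ be a $G_i$-coloured framed link in $M$. Then $\prod_i\tau_{G_i}(M;v_i)=\tau_G(M;u)$ for some $G$-skein $u$. In particular, some $G$-skein has invariant $1$.
\item[(ii)] We have $\cD_1(M)\subseteq\cD_2(M)\subseteq\cD_3(M)\subseteq\cdots$ and $\cD_m(M)\,\cD_n(M)\subseteq\cD_{m+n}(M)$.
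\item[(iii)] The image of the Garoufalidis--L\^e map, from the Kauffman bracket skein module of $M$ to the Habiro ring, contains a non-zero Laurent polynomial.
\end{enumerate}
\end{corollary}

Thus the descendants of all ranks form a filtered algebra with finite-dimensional pieces. This product is the three-dimensional counterpart of the Turaev coproduct.

\subsection{The method}
We present $K$ as the closure of a braid and work with the algebra $A$ of stated skeins in a punctured disc. The parabolic subgroup grades $A$. The braid acts on the module $E=A/A_{<0}A$, and so does a lift of $v$. We prove that $E$ has a finite resolution by finitely generated projective modules. The skein $u$ is the Lefschetz trace of these two actions, taken in $A$ itself in the manner of Hattori and Stallings.

A vanishing theorem for $\Tor$ shows that, on a tensor product of parabolic Verma modules, inserting this trace cancels every graded piece except the top one. On the top piece, the braid acts through the braiding of $L$. The Weyl character formula then gives \eqref{eq:main}.

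Several ingredients come from elsewhere. The action on the top piece is the parabolic restriction that underlies \cite{gg}. Quotients such as $E$ are familiar from category $\cO$ for symplectic resolutions \cite{blpw}. Our trace identity is modelled on the proof by Hai and Lorenz \cite{hl} of the quantum MacMahon master theorem \cite{glz}, a theorem that Huynh and L\^e \cite{hul} applied to the coloured Jones polynomial. We also rely on the Noetherianity of $A$, due to Baseilhac and Roche \cite{br,bfr}.

\subsection{Outlook}
Kinjo, Park and Safronov \cite{kps} construct parabolic induction and a Hall product for the cohomological Donaldson--Thomas invariants of $3$-manifolds. Our theorems are an analogue for quantum invariants, over a field of rational functions. We do not prove that the class of $u$ in the skein module is independent of the choices made. A Hall product on the skein modules themselves therefore remains to be constructed. Nor do we show that $u$ can be placed near the boundary of a knot complement, which is what one would need to obtain an inhomogeneous recurrence for the coloured Jones function itself.

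\section{Background}

\subsection{Quantum groups}
Let $\Lambda$ and $Q$ be the weight and root lattices of $G$. We normalise the invariant form so that short roots have square length $2$. Fix an even integer $D$ such that $(\lambda',\mu')\in\frac1D\Z$ whenever $\lambda',\mu'$ are the orthogonal projections of two weights onto the span of a set of simple roots. Any multiple of $D$ will do as well, and for $\SL_2$ we may take $D=2$. The ground field is
$$\Bbbk=\Q(q^{1/D}).$$

Let $U$ be the quantum group with generators $e_i$, $f_i$ and $k_\mu$, for $\mu\in\Lambda$, and with coproduct
$$\Delta(e_i)=e_i\otimes1+k_{\alpha_i}\otimes e_i,\qquad\Delta(f_i)=f_i\otimes k_{-\alpha_i}+1\otimes f_i,\qquad\Delta(k_\mu)=k_\mu\otimes k_\mu.$$
We refer to \cite{jantzen} for its standard properties. Let $U^0$ be the span of the $k_\mu$. The category $\C$ of finite-dimensional type $1$ modules is semisimple and ribbon, with simple objects $V_\lambda$. The braiding is the flip composed with
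\begin{equation}\label{eq:R}
R=q^{(\cdot,\cdot)}\sum_{\nu\geq0}\Theta_\nu,\qquad\Theta_\nu\in U^-_{-\nu}\otimes U^+_\nu.
\end{equation}
We write $\widehat\C$ for the category of arbitrary direct sums of objects of $\C$.

The adjoint action on the endomorphisms of a module is $x\triangleright a=\sum x_{(1)}aS(x_{(2)})$. The quantum trace $a\mapsto\tr(k_{-2\rho}a)$ is invariant under it. The same formula defines an action on $U^{\otimes n}$, through the iterated coproduct $\Delta^{(n)}\colon U\to U^{\otimes n}$.

\subsection{Parabolic subalgebras}
Let $I$ be the set of simple roots of $L$. Let $U_L$ be generated by $U^0$ and the $e_i,f_i$ with $i\in I$, and let $U_P$ be generated by $U_L$ and all the $e_i$. The finite-dimensional $U_L$-modules with weights in $\Lambda$ form a ribbon category, with simple objects $V^L_\mu$. Its $R$-matrix is the part of \eqref{eq:R} in which $\nu$ lies in the span of $I$, and its quantum trace uses $k_{-2\rho_L}$.

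Let $\Phi_\n$ be the set of positive roots that are not roots of $L$. Their sum $\eta=2\rho-2\rho_L$ is orthogonal to the roots of $L$, so $V^L_\eta$ is one-dimensional. Moreover, $(\alpha,\eta)>0$ for all $\alpha\in\Phi_\n$.

The \emph{degree} is the linear form on $\Lambda\otimes\Q$ that takes the value $0$ on the simple roots in $I$ and the value $1$ on the others. It grades $U^{\otimes n}$ and all weight modules. By the PBW theorem, there is a graded subalgebra $U^-_\n\subseteq U^-$, whose degree zero part is $\Bbbk$, such that multiplication gives a bijection
\begin{equation}\label{eq:pbw}
U^-_\n\otimes U_P\longrightarrow U.
\end{equation}

Let $\cO$ be the category of finite length $U$-modules with weights in $\Lambda$ whose graded pieces are finite-dimensional and vanish in large degree. Tensor products of such modules again have finite-dimensional graded pieces, and \eqref{eq:R} braids them. For an $L$-dominant weight $\mu$, the parabolic Verma module
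$$M(\mu)=U\otimes_{U_P}V^L_\mu$$
belongs to $\cO$, and its piece of highest degree is $V^L_\mu$. The characters of the simple objects of $\cO$ are linearly independent. So the Weyl character formulas for $G$ and $L$ give, in the Grothendieck group of $\cO$,
\begin{equation}\label{eq:weyl}
[V_\lambda]=\sum_{w\in W^L}\sgn(w)\,[M(w\cdot\lambda)].
\end{equation}

\subsection{The graph algebra of a punctured disc}
Let $\Disc_n$ be a disc with $n$ punctures. Consider a $\C$-coloured ribbon graph $t$ in $\Disc_n\times[0,1]$ whose free ends, if any, lie at the bottom and to the left of all the punctures. Let $Z\in\C$ be the tensor product of the colours of these ends.

Fill in the punctures with vertical strands coloured by $N_1,\dots,N_n\in\cO$, and put $N=N_1\otimes\cdots\otimes N_n$. The graphical calculus gives a $U$-linear map $Z\otimes N\to N$. Each crossing of $t$ with a vertical strand is a finite matrix with entries in $U$. Hence the value of this map on $z\in Z$ is the action of an element $t(z)\in U^{\otimes n}$ that does not depend on the $N_i$.

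\begin{definition}
The \emph{graph algebra} $A_n\subseteq U^{\otimes n}$ is the span of all the elements $t(z)$. We set $F=A_1$. The algebra $A_n^L\subseteq U_L^{\otimes n}$ is defined in the same way.
\end{definition}

For $Y\in\C$, let $\cL^Y_i$ be the double braiding of $Y$ with $N_1\otimes\cdots\otimes N_i$, viewed as an endomorphism of $Y\otimes N$. Its matrix coefficients with respect to $Y$ lie in $A_n$.

\begin{lemma}\label{lem:graph}
The following statements hold for $G$, and likewise for $L$.
\begin{enumerate}
\item[(i)] Under the adjoint action, $A_n$ is an algebra in $\widehat\C$. Its invariant elements are the operators defined by skeins without free ends.
\item[(ii)] The matrix coefficients of the $\cL_i^Y$, for fixed $i$, span $\Delta^{(i)}(F)\otimes1$. These subspaces generate $A_n$.
\item[(iii)] Let $\beta$ be a braid on $n$ strands and $b$ its operator. There is a degree-preserving automorphism $a\mapsto a'$ of $A_n$ such that $ba=a'b$ on $N$, for all $N_1,\dots,N_n\in\cO$.
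\end{enumerate}
\end{lemma}

\begin{proof}
(i) Stacking graphs multiplies their operators, and each map $z\mapsto t(z)$ is equivariant. By semisimplicity, an invariant element is a sum of elements $t(z)$ with $z$ invariant. Such a vector $z$ is a coupon closing the free ends.

(ii) Regard $\Disc_n$ as a disc with $n$ bands attached. After an isotopy, a graph consists of parallel strands in the bands and a graph in the disc. So $t(z)$ is a linear combination of products of $n$ matrix coefficients, one for the standard loop around each puncture. For $n=1$, this says that the coefficients of the $\cL_1^Y$ span $F$, and the first claim follows by cabling. In particular, the coefficients of $(\cL_i^Y)^{-1}$ also lie in $\Delta^{(i)}(F)\otimes1$. The loop around the $i$-th puncture is a product of $\cL_i^Y$ and $(\cL_{i-1}^Y)^{-1}$, which gives the second claim.

(iii) Sliding $t$ through $\beta$ gives a graph $t'$ with $b\,t(z)=t'(z)\,b$. The assignment $t(z)\mapsto t'(z)$ is well-defined and multiplicative, because $U^{\otimes n}$ acts faithfully on the family of all products of finite-dimensional modules. Its inverse comes from $\beta^{-1}$.
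\end{proof}

The algebra $A_n$ is the image of the quantum graph algebra $\cL_{0,n}$ under the Alekseev map, which is injective \cite{br,bfr}. We will use the following known facts. They do not depend on the choice of left or right conventions, and they descend from $\mathbb C(q^{1/D})$ to $\Bbbk$.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item[(a)] \textup{(\cite{jl}, \cite[\S7.1]{joseph}, \cite{br})} The algebra $F$ is the locally finite part of $U$ for the adjoint action, and $\Delta(F)\subseteq U\otimes F$. The elements $k_{-2\lambda}$, with $\lambda$ dominant, form an Ore set in $F$. Over the corresponding localisation, $U$ is free with basis $\{k_\nu\}$, where $\nu$ runs over representatives of $\Lambda/2\Lambda$.
\item[(b)] \textup{(\cite{majid})} The algebra $F\cong\int^{Y\in\C}Y^*\otimes Y$ is a Hopf algebra in the braided category $\widehat\C$. Its counit is the restriction of the counit of $U$.
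\item[(c)] \textup{(\cite{br}, \cite[\S1.2 and Theorem 1]{bfr})} As an algebra in $\widehat\C$, $A_n$ is the braided tensor product of $n$ copies of $F$. It is Noetherian.
\item[(d)] The algebra $U$ has finite global dimension. Indeed, its associated graded algebra for the filtration of \cite{dk} is a localisation of a quantum affine space.
\end{enumerate}
\end{theorem}

\section{Homological properties of the graph algebra}

In this section, we show that $U^{\otimes n}$ is flat over $A_n$ and that $A_n$ has finite global dimension. The first property lets us compute in $U^{\otimes n}$. The second will ensure that our traces lie in $A_n$, and so come from skeins.

\subsection{Flatness}
Write $U_n=U^{\otimes n}$ and $U_n^0=(U^0)^{\otimes n}$.

\begin{proposition}\label{prop:flat}
The algebra $U_n$ is flat as a left $A_n$-module, and $U_n=A_nU_n^0$.
\end{proposition}

\begin{proof}
For $n=1$, this follows from Theorem \ref{thm:known}(a). For $n>1$, put
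$$A'=A_{n-1}\otimes1,\qquad U'=U_{n-1}\otimes1,\qquad\delta=\Delta^{(n)}.$$
The antipode is bijective, so the multiplication maps $U'\otimes\delta(U)\to U_n$ and $\delta(U)\otimes U'\to U_n$ are bijective. For $a\in A'$ and $x\in U$, we have
$$\delta(x)\,a=\sum(x_{(1)}\triangleright a)\,\delta(x_{(2)}),\qquad a\,\delta(x)=\sum\delta(x_{(2)})\,(S^{-1}(x_{(1)})\triangleright a).$$
Hence $B=A'\delta(U)=\delta(U)A'$ is a subalgebra. Since $\Delta(F)\subseteq U\otimes F$, the subspace $A'\delta(F)$ is a subalgebra too. It equals $A_n$ by Lemma \ref{lem:graph}(ii).

We thus have $A_n\cong A'\otimes F$ as a right $F$-module and $B\cong U\otimes A'$ as a right $A'$-module. It follows that multiplication gives isomorphisms
$$A_n\otimes_FU\cong B,\qquad B\otimes_{A'}U'\cong U_n.$$
By the first, $B$ is a flat left $A_n$-module. By the second and induction, $U_n$ is a flat left $B$-module. This proves flatness. Finally,
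$$U_n=\delta(F)\,\delta(U^0)\,U'=\delta(F)\,U'\,\delta(U^0)=\delta(F)\,A'\,(U^0_{n-1}\otimes1)\,\delta(U^0)\subseteq A_nU_n^0.$$
\end{proof}

\subsection{Global dimension}
We first resolve the counit of $F$ equivariantly. The Hopf structure then converts this resolution into a resolution by bimodules.

\begin{lemma}\label{lem:counit}
In the category of left $F$-modules in $\widehat\C$, the counit module $\Bbbk$ has a finite resolution by direct summands of modules $F\otimes Z$ with $Z\in\C$.
\end{lemma}

\begin{proof}
Since $F$ is Noetherian, there is a possibly infinite resolution by modules $F\otimes Z$. The module $\Bbbk$ is the restriction of a $U$-module, $U$ has finite global dimension, and $U$ is flat over $F$. So $\Bbbk$ has finite flat dimension over $F$. Some syzygy $P$ is therefore flat and finitely generated, hence projective as an $F$-module.

Choose an equivariant surjection $F\otimes Z\to P$. It induces a surjection
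$$\Hom_F(P,F\otimes Z)\longrightarrow\Hom_F(P,P).$$
The formula $(xg)(p)=\sum x_{(2)}\,g(S^{-1}(x_{(1)})p)$ makes this a map of $U$-modules. Both modules lie in $\widehat\C$, because $P$ is generated by the finite-dimensional module $Z$. By semisimplicity, the identity of $P$ has an invariant preimage. This is an equivariant splitting, so the resolution can be stopped at $P$.
\end{proof}

\begin{proposition}\label{prop:gldim}
Every finitely generated graded right $A_n$-module has a finite resolution by finitely generated graded projective modules.
\end{proposition}

\begin{proof}
Let $P$ be a left $F$-module in $\widehat\C$. Then $P\otimes F$ is an $F$-bimodule in $\widehat\C$: the left action is the diagonal one, defined by the braided coproduct, and the right action is on the second factor. This functor is exact, and it sends $\Bbbk$ to $F$. It sends $F\otimes Z$ to a bimodule isomorphic to the free bimodule $F\otimes Z\otimes F$. The isomorphism is the usual one between the free and the diagonal action on $F\otimes(Z\otimes F)$, and its inverse is given by the antipode. By Lemma \ref{lem:counit}, $F$ has a finite resolution by summands of free bimodules in $\widehat\C$.

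In a braided category, the tensor product of a $B$-bimodule and a $B'$-bimodule is a bimodule over the braided tensor product $B\otimes B'$. If both bimodules are free, then the braiding identifies their product with a free bimodule. Take the $n$-th tensor power of the resolution of $F$ and forget the action of $U$. By Theorem \ref{thm:known}(c), we obtain a finite resolution of $A_n$ by projective bimodules.

This resolution splits as a complex of left modules. Tensoring it with any right module therefore gives a finite projective resolution of that module. Now take a finitely generated graded right module. Since $A_n$ is Noetherian, it has a resolution by finitely generated graded free modules, and by the above some syzygy is projective.
\end{proof}

\section{The parabolic trace formula}

Fix $n$ and write $A=A_n$. In this section, a \emph{standard module} is a tensor product
$$N=M(\mu_1)\otimes\cdots\otimes M(\mu_n).$$
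Its piece of highest degree is $N_\tp=V^L_{\mu_1}\otimes\cdots\otimes V^L_{\mu_n}$. We write $A_{(0)}$ for the degree zero part of $A$, and $A_{<0}$ for the sum of its parts of negative degree. The algebra $A_{(0)}$ preserves $N_\tp$.

\subsection{The top piece}
The triangular shape of the $R$-matrix makes the top piece carry the skein theory of $L$.

\begin{lemma}\label{lem:top}
Braids act on the top pieces of standard modules through the braiding of $L$. For every $v\in A_n^L$, there is $\tilde v\in A_{(0)}$ that acts as $v$ on the top piece of every standard module.
\end{lemma}

\begin{proof}
If $\nu$ has positive degree, then $U_\nu^+$ annihilates the top piece. So only the terms of \eqref{eq:R} that belong to $L$ contribute, which proves the first claim.

Let $Y\in\C$, and let $Y_d$ be one of its graded pieces. It is a $U_L$-module. Apply $\cL_i^Y=R_{21}R$ to $Y_d\otimes N_\tp$ and project the result onto $Y_d\otimes N$. In $R$, only the terms with $\deg\nu=0$ act non-trivially, as before. In $R_{21}$, the term indexed by $\nu$ raises the degree in $Y$ by $\deg\nu$. So only the terms with $\deg\nu=0$ survive the projection.

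Thus the matrix coefficients of $\cL_i^Y$ from $Y_d$ to itself lie in $A_{(0)}$, and they act on $N_\tp$ as the coefficients of the double braiding of $L$ with colour $Y_d$. Every $V_\mu^L$ is a summand of some $Y_d$: take for $Y$ the simple module with extremal weight $\mu$. By Lemma \ref{lem:graph}(ii) for $L$, we have lifted a set of generators of $A_n^L$.
\end{proof}

\subsection{The universal parabolic module}
Next, we show that passing to the top piece is a derived tensor product with a fixed module.

\begin{definition}
The \emph{universal parabolic module} is the graded right $A$-module $E=A/A_{<0}A$.
\end{definition}

\begin{proposition}\label{prop:tor}
Let $N$ be a standard module. Then $\Tor_i^A(E,N)=0$ for $i>0$, and the map $N_\tp\to E\otimes_AN$, $y\mapsto1\otimes y$, is bijective.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:flat}, we have $(U_n)_{<0}=A_{<0}U_n^0$. Therefore
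$$E\otimes_AU_n=U_n/(U_n)_{<0}U_n=(U/U_{<0}U)^{\otimes n}.$$
Flatness and the K\"unneth formula give
$$\Tor^A_\bullet(E,N)\cong\Tor_\bullet^{U_n}(E\otimes_AU_n,N)\cong\bigotimes_{i=1}^n\Tor_\bullet^U\big(U/U_{<0}U,\,M(\mu_i)\big).$$
By \eqref{eq:pbw}, $U$ is a free right $U_P$-module. Since $U_P$ has no elements of negative degree, we also have $U_{<0}U=(U_\n^-)_{<0}U_P$. So $U/U_{<0}U$ is free of rank one over $U_P$. The $i$-th factor above is thus $\Tor_\bullet^{U_P}(U_P,V^L_{\mu_i})$, which is $V^L_{\mu_i}$ in homological degree zero.
\end{proof}

\subsection{The Lefschetz trace}
Fix a braid $\beta$ on $n$ strands. Say that $N=N_1\otimes\cdots\otimes N_n$, with $N_i\in\cO$, is \emph{adapted} if strands lying on the same component of the closure of $\beta$ have the same colour. The operator $b$ of $\beta$ is then an endomorphism of $N$. Put $\hat b=k_{-2\rho}\,b$. For a Laurent polynomial $a(z)\in A_{(0)}[z^{\pm1}]$, define the formal series
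$$T(a;N)=\sum_dz^d\,\tr\big(a(z)\,\hat b\mid N_d\big).$$

\begin{theorem}\label{thm:trace}
For every $\tilde v\in A_{(0)}$, there is $a(z)\in A_{(0)}[z^{\pm1}]$ such that
$$T(a;N)=z^{\deg N_\tp}\,\tr\big(\tilde v\,\hat b\mid N_\tp\big)$$
for every adapted standard module $N$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:graph}(i) and (iii), there is a degree-preserving automorphism $\varphi$ of $A$ such that $\hat b\,x=\varphi(x)\,\hat b$ on every adapted module. Both $\varphi$ and left multiplication by $\tilde v$ preserve $A_{<0}A$. So $x\mapsto\tilde v\varphi(x)$ induces a degree-preserving map $\Psi\colon E\to E$. It is semilinear, in the sense that $\Psi(yx)=\Psi(y)\varphi(x)$ for $y\in E$ and $x\in A$.

By Proposition \ref{prop:gldim}, there is a finite resolution $P_\bullet\to E$ by finitely generated graded projective modules. Lift $\Psi$ to a degree-preserving semilinear chain map $\Psi_\bullet$. Realise $P_i$ as a graded summand of a free module with a finite homogeneous basis $(p^i_s)_s$, and extend $\Psi_i$ by zero on the complementary summand. Write
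$$\Psi_i(p^i_s)=\sum_tp^i_t\,a^i_{ts}.$$
The diagonal entries $a^i_{ss}$ have degree zero. Set
$$a(z)=\sum_i(-1)^i\sum_sz^{\deg p^i_s}\,a^i_{ss}.$$
None of these choices involves $N$.

By semilinearity, $\Psi_\bullet\otimes\hat b$ is a well-defined endomorphism of the complex $P_\bullet\otimes_AN$. This complex is finite-dimensional in each degree $d$. Its alternating trace in degree $d$ is
$$\sum_i(-1)^i\sum_s\tr\big(a^i_{ss}\,\hat b\mid N_{d-\deg p^i_s}\big),$$
which is the coefficient of $z^d$ in $T(a;N)$. The alternating trace can also be computed on homology. By Proposition \ref{prop:tor}, the homology is $N_\tp$, placed in homological degree zero. The induced map sends $1\otimes y$ to $\tilde v\otimes\hat by=1\otimes\tilde v\hat by$, and the formula follows.
\end{proof}

\section{Parabolic induction in link complements}\label{sec:links}

We now pass from parabolic Verma modules to finite-dimensional modules, and from elements of $A$ to skeins.

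\subsection{Additivity}
The colour of one component may occupy several strands of the braid. Nevertheless, the trace is additive in that colour.

\begin{lemma}\label{lem:add}
As a function of the colour of any one component of the closure of $\beta$, the series $T(a;N)$ is additive on short exact sequences in $\cO$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of strands of this component. Suppose that its colour has a submodule $N'$ with quotient $N''$. Filter $N$ by the number of factors indexed by $\Sigma$ that lie in $N'$. This filtration is preserved by $A$ and by $\hat b$.

The associated graded module is a direct sum over the subsets $\Sigma'\subseteq\Sigma$, with $N'$ in the positions $\Sigma'$ and $N''$ in the positions $\Sigma\setminus\Sigma'$. Each summand is preserved by $A$. The operator $\hat b$ permutes the summands as $\beta$ permutes the subsets. Since $\beta$ acts on $\Sigma$ as a single cycle, only $\Sigma'=\Sigma$ and $\Sigma'=\emptyset$ contribute to the trace.
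\end{proof}

\subsection{The induced skein}
We will use the following standard computation. Adding to an $L$-skein a zero-framed meridian of the $j$-th component, coloured by a module $Y$, multiplies its invariant at $\mu=(\mu_1,\dots,\mu_m)$ by
\begin{equation}\label{eq:meridian}
\sum_\nu(\dim Y^\nu)\,q^{2(\nu,\,\mu_j+\rho_L)},
\end{equation}
where $Y^\nu$ is the $\nu$-weight space. For $Y=V^L_{c\eta}$ with $c\in\Z$, the factor is $q^{2c(\eta,\mu_j)}$.

\begin{proof}[Proof of Theorem \ref{thm:links}]
Write $K$ as the closure of a braid $\beta$ on $n$ strands. After stabilisations, we may assume that the framing of $K$ is the blackboard framing. Let $n_j$ be the number of strands of the $j$-th component. The braid on these strands induces an $n_j$-cycle, so $l_{jj}\equiv n_j-1\pmod 2$. Put $c_j=(n_j+l_{jj}+1)/2\in\Z$. Let $v'$ be obtained from $v$ by adding a meridian coloured by $V^L_{c_j\eta}$ around the $j$-th component, for each $j$.

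Take a ball containing $n$ parallel segments of $K$ just above $\beta$. The complementary ball meets $K$ in a trivial tangle. Hence the exterior of $K$ is obtained from $\Disc_n\times[0,1]$ by attaching $2$-handles. By general position, we can push $v'$ into $\Disc_n\times[0,1]$, where it defines an element of $A_n^L$. Lift this element to $\tilde v\in A_{(0)}$ by Lemma \ref{lem:top}, and let $a(z)$ be given by Theorem \ref{thm:trace}.

Let $N$ be the adapted standard module with colour $M(\mu_j)$ on the $j$-th component. We have $k_{-2\rho}=k_{-\eta}k_{-2\rho_L}$, and $k_{-\eta}$ acts on $N_\tp$ by a scalar. So Lemma \ref{lem:top} and \eqref{eq:meridian} give
\begin{equation}\label{eq:toptrace}
\tr\big(\tilde v\,\hat b\mid N_\tp\big)=q^{-\sum_jn_j(\eta,\mu_j)}J_L(K;v')(\mu)=q^{\sum_j(l_{jj}+1)(\eta,\mu_j)}J_L(K;v)(\mu).
\end{equation}

Now let $V$ be the adapted module with colour $V_{\lambda_j}$ on the $j$-th component. By \eqref{eq:weyl} and Lemma \ref{lem:add}, $T(a;V)$ is the alternating sum, over $w\in(W^L)^m$, of the series $T(a;N)$ with $\mu=w\cdot\lambda$. Each of these series is a single monomial in $z$, by Theorem \ref{thm:trace}. We may therefore set $z=1$. By \eqref{eq:toptrace}, the right-hand side of \eqref{eq:main} equals
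$$\tr\big(a(1)\,k_{-2\rho}\,b\mid V\big).$$

Finally, let $u$ be the projection of $a(1)$ onto the trivial isotypic component of $A$. By Lemma \ref{lem:graph}(i), it is the operator of a skein in $\Disc_n\times[0,1]$, which we also call $u$. Since $b$ is $U$-linear, the functional $x\mapsto\tr(k_{-2\rho}\,b\,x\mid V)$ is invariant under the adjoint action. So it takes the same value on $a(1)$ and on $u$. Its value on $u$ is $J_G(K;u)(\lambda)$.
\end{proof}

\begin{corollary}\label{cor:unknot}
Suppose that the linking matrix of $K$ is zero. Then there is a $G$-skein $u$ in the complement of $K$ such that $J_G(K;u)(\lambda)=\prod_j\dim_qV_{\lambda_j}$ for all $\lambda$.
\end{corollary}

\begin{proof}
Take for $L$ the maximal torus and for $v$ the empty skein. Then $J_L=1$ and $\eta=2\rho$. The right-hand side of \eqref{eq:main} is $\prod_j\sum_{w\in W}\sgn(w)\,q^{(2\rho,\,w\cdot\lambda_j)}$, which is a non-zero constant times $\prod_j\dim_qV_{\lambda_j}$.
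\end{proof}

Let $\mathcal R$ be the Laurent polynomial ring spanned over $\Bbbk$ by the functions $\lambda\mapsto q^{2\sum_j(\nu_j,\lambda_j)}$, with $\nu_j\in\Lambda$.

\begin{corollary}\label{cor:separate}
For every $L$-skein $v$, there are finitely many $G$-skeins $u_s$ and elements $p,p_s\in\mathcal R$, with $p\neq0$, such that for all dominant $\lambda$,
$$p(\lambda)\;q^{\sum_j(l_{jj}+1)(\eta,\lambda_j)}\,J_L(K;v)(\lambda)=\sum_sp_s(\lambda)\,J_G(K;u_s)(\lambda).$$
\end{corollary}

\begin{proof}
The group $W^m$ acts faithfully on $\mathcal R$ by the dot action. Let $\mathcal R'$ be the ring of invariants of $W_L^m$. By \eqref{eq:meridian}, we can multiply $J_L(K;v)$ by any $\chi\in\mathcal R'$ by adding meridians to $v$.

The ring maps $\mathcal R'\to\mathcal R$ given by $\chi\mapsto\chi(w\cdot{-})$, for $w\in(W^L)^m$, are pairwise distinct. By Dedekind's lemma, they are linearly independent over the fraction field of $\mathcal R$. So there are $\chi_s\in\mathcal R'$ for which the square matrix $(\chi_s(w\cdot\lambda))_{s,w}$ has non-zero determinant. Apply Theorem \ref{thm:links} to the skeins $\chi_sv$, and solve the resulting linear system for the term $w=1$.
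\end{proof}

\section{Witten--Reshetikhin--Turaev invariants}\label{sec:closed}

In this section, $r$ is a sufficiently large prime and $q^{1/D}$ is specialised to a primitive $r$-th root of unity. We choose every other fractional power of $q$ that occurs to be an $r$-th root of unity as well. Each argument involves finitely many elements of $\Bbbk$, and we take $r$ large enough to avoid their zeros and poles.

\subsection{Surgery formulas}
Let $M$ be obtained by surgery on $K$. Let $\sigma_\pm$ be the numbers of positive and negative eigenvalues of the linking matrix, and let $O_\pm$ be the unknot with framing $\pm1$. For $\mu\in\Lambda$, put
$$d_G(\mu)=\prod_{\alpha>0}\frac{q^{(\alpha,\mu+\rho)}-q^{-(\alpha,\mu+\rho)}}{q^{(\alpha,\rho)}-q^{-(\alpha,\rho)}}.$$
This is $\dim_qV_\mu$ when $\mu$ is dominant. Define $d_L$ in the same way. Let $\widetilde J_G$ and $\widetilde J_L$ be the invariants $J_G$ and $J_L$ multiplied by the quantum dimensions of the colours of $K$.

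Let $\alpha_0$ be the highest short root, and let $C_r$ be the set of dominant $\lambda\in Q$ with $(\lambda+\rho,\alpha_0)<r$. The projective invariant \cite{rt,le} is
$$\tau_G(M;u)=\frac{S_G(K;u)}{S_G(O_+)^{\sigma_+}\,S_G(O_-)^{\sigma_-}},\qquad S_G(K;u)=\sum_{\lambda\in C_r^m}\widetilde J_G(K;u)(\lambda).$$
The closed alcove is a fundamental domain for $W\ltimes rQ$. Therefore $(w,\lambda)\mapsto w\cdot\lambda$ is a bijection
\begin{equation}\label{eq:alcove}
W\times C_r\longrightarrow\{\mu\in Q/rQ\mid(\alpha,\mu+\rho)\not\equiv0\ (\mathrm{mod}\ r)\text{ for all roots }\alpha\}.
\end{equation}

From now on, $v$ is a linear combination of $L$-coloured links. Extend $\widetilde J_L(K;v)$ to $\Lambda^m$ so that it is invariant under the dot action of $W_L^m$ and vanishes on the walls. Let $G_1,\dots,G_s$ be the simple factors of the derived group of $L$. Every weight decomposes orthogonally as $\mu=\mu^0+\mu^1+\cdots+\mu^s$, where $\mu^i$ is a weight of $G_i$ for $i\geq1$. For a single coloured link $v$, this gives
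\begin{equation}\label{eq:factor}
\widetilde J_L(K;v)(\mu)=q^{\sum_{a,b}l_{ab}(\mu_a^0,\mu_b^0)}\prod_{i=1}^s\widetilde J_{G_i}(K;v^i)(\mu^i).
\end{equation}
Here $a$ and $b$ run over all the components of $K\cup v$, and $v^i$ is $v$ with its colours projected to $G_i$.

We need L\^e's two symmetry principles \cite[\S\S1.4--1.5]{le}. They concern the invariant $\widetilde J$ of a link for a simple Lie algebra, at an $r$-th root of unity. The first says that it is unchanged when a colour is translated by $r$ times an element of the root lattice. The second says that translation by $r$ times a weight multiplies it by $q^{rt}$, for an explicit rational number $t$ whose denominator depends only on the Lie algebra. With our choice of fractional powers, this factor is $1$.

By \eqref{eq:factor}, $\widetilde J_L(K;v)$ is thus periodic under $r\Lambda$ in each variable. We set
$$\tau_L(M;v)=\frac{S_L(K;v)}{S_L(O_+)^{\sigma_+}\,S_L(O_-)^{\sigma_-}},\qquad S_L(K;v)=\frac1{|W_L|^m}\sum_{\mu\in(Q/rQ)^m}\widetilde J_L(K;v)(\mu).$$
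For $L=G$, this agrees with the previous definition by \eqref{eq:alcove}.

Let $Q_i$ be the root lattice of $G_i$, and let $Q_0\subseteq Q$ be the sublattice orthogonal to all of them. Since $r$ is large, $Q/rQ=\bigoplus_{i=0}^sQ_i/rQ_i$. Hence, for a single coloured link,
\begin{equation}\label{eq:split}
\tau_L(M;v)=\tau_0(M;v)\prod_{i=1}^s\tau_{G_i}(M;v^i).
\end{equation}
Here $\tau_0$ is the abelian invariant of the lattice $Q_0$. It is the normalised Gauss sum of the first factor of \eqref{eq:factor} over $(Q_0/rQ_0)^m$.

\begin{lemma}\label{lem:gauss}
The numbers $S_L(O_\pm)$ are non-zero. The ratios $S_G(O_\pm)/S_L(O_\pm)$ are the specialisations of two elements of $\Bbbk^\times$ that do not depend on $r$.
\end{lemma}

\begin{proof}
Put $\psi_L(x)=\sum_{w\in W_L}\sgn(w)\,q^{2(w\rho_L,x)}$, so that $d_L(\mu)=\psi_L(\mu+\rho_L)/\psi_L(\rho_L)$. The Gauss sums $g_\pm=\sum_{x\in Q/rQ}q^{\pm(x,x)}$ are non-zero. The twist on $V_\mu^L$ is $q^{|\mu+\rho_L|^2-|\rho_L|^2}$. Expanding $d_L^2$ and completing the square, we find
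$$S_L(O_\pm)=\frac{g_\pm\,q^{\mp|\rho_L|^2}}{|W_L|\,\psi_L(\rho_L)^2}\sum_{w,w'\in W_L}\sgn(ww')\,q^{\mp|w\rho_L+w'\rho_L|^2}=\frac{g_\pm\,q^{\mp3|\rho_L|^2}}{\psi_L(\mp\rho_L)}.$$
The same formula holds for $G$, with the same $g_\pm$. Both $|\rho|^2$ and $|\rho_L|^2$ lie in $\frac12\Z$, and $D$ is even.
\end{proof}

\subsection{Induction in a closed manifold}
Substituting \eqref{eq:main} into the surgery formula produces the surgery formula for $L$, with an extra factor $d_G/d_L$ on each component. We remove this factor with a difference operator in the direction of $\eta$.

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Choose a surgery presentation $K$ of $M$ in which every framing $l_{jj}$ is even \cite{kaplan}, and move $v$ into the complement of $K$. There is $c\in\Bbbk^\times$ such that
$$d_G(\mu)=c\,q^{(\eta,\mu)}\,h(\mu)\,d_L(\mu),\qquad\text{where}\quad h(\mu)=\prod_{\alpha\in\Phi_\n}\big(1-q^{-2(\alpha,\mu+\rho)}\big).$$
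For a linear combination $v'$ of $L$-coloured links in the complement of $K$, put
$$H_{v'}(\mu)=q^{\sum_j(l_{jj}+2)(\eta,\mu_j)}\,\widetilde J_L(K;v')(\mu).$$
Let $u'$ be the skein that Theorem \ref{thm:links} assigns to $v'$. Since $d_G(w\cdot\lambda)=\sgn(w)\,d_G(\lambda)$, we have
$$\widetilde J_G(K;u')(\lambda)=c^m\sum_{w\in(W^L)^m}H_{v'}(w\cdot\lambda)\prod_jh(w_j\cdot\lambda_j).$$

The function $H_{v'}(\mu)\prod_jh(\mu_j)$ is invariant under the dot action of $W_L^m$ and periodic under $rQ$. It vanishes if $r$ divides $(\alpha,\mu_j+\rho)$ for some $j$ and some positive root $\alpha$. Indeed, $h(\mu_j)$ vanishes if $\alpha\in\Phi_\n$, and $d_L(\mu_j)$ vanishes otherwise. Summing over $\lambda\in C_r^m$ and using \eqref{eq:alcove}, we obtain
\begin{equation}\label{eq:sum}
S_G(K;u')=\frac{c^m}{|W_L|^m}\sum_{\mu\in(Q/rQ)^m}H_{v'}(\mu)\prod_jh(\mu_j).
\end{equation}

Let $\mathcal H$ be the $\Bbbk$-vector space of all the functions $H_{v'}$, before specialisation. It has two properties.
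\begin{itemize}
\item It contains $\widetilde J_L(K;v)$. Since $l_{jj}$ is even, meridians coloured by the weights $-\frac12(l_{jj}+2)\eta$ cancel the prefactor, by \eqref{eq:meridian}.
\item It is stable under the shift $T_j$ that replaces $\mu_j$ by $\mu_j+\eta$. Indeed, $V^L_{\mu+\eta}=V^L_\mu\otimes V^L_\eta$. So, up to a constant, the shift is realised by adding a parallel copy of the $j$-th component coloured by $V_\eta^L$.
\end{itemize}

Expand $h=\sum_{k\geq0}h_k$, where $h_k$ collects the terms indexed by the subsets $\Sigma\subseteq\Phi_\n$ with $\sum_{\alpha\in\Sigma}(\alpha,\eta)=k$. Then $h_k(\mu-\eta)=q^{2k}h_k(\mu)$. Moreover, $h_0=1$, because $(\alpha,\eta)>0$ on $\Phi_\n$. Choose a polynomial $p$ over $\Bbbk$ with $p(1)=1$ and with $p(q^{2k})=0$ for the finitely many $k>0$ that occur. By the two properties above, there is $v'$ such that
$$H_{v'}=p(T_1)\cdots p(T_m)\,\widetilde J_L(K;v).$$

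Since $\eta\in Q$, we can move the shifts in \eqref{eq:sum} onto the factors $h(\mu_j)$. Each of them becomes
$$p(T_j^{-1})\,h=\sum_kp(q^{2k})\,h_k=1.$$
Hence $S_G(K;u')=c^m\,S_L(K;v)$, where neither $v'$ nor $u'$ depends on $r$. By Lemma \ref{lem:gauss}, a scalar multiple $u$ of $u'$ satisfies $\tau_G(M;u)=\tau_L(M;v)$.
\end{proof}

\subsection{Homology spheres}
For an integral homology sphere, the abelian factor in \eqref{eq:split} is a fixed power of $q$, and it can be absorbed into the skein.

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) Make the links $v_i$ disjoint. Lift each colour of $v_i$ to the same combination of the corresponding fundamental weights of $G$. Its projections to the other simple factors are then zero. Let $v$ be the union of the $v_i$ with these colours. By Theorem \ref{thm:closed} and \eqref{eq:split}, it suffices to show that $\tau_0(M;v)$ is a power of $q^{1/D}$ with exponent independent of $r$.

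Let $B$ be the linking matrix of $K$, which is unimodular. Before normalisation, the abelian factor is
$$\sum_{x\in(Q_0/rQ_0)^m}q^{(x,Bx)+2(x,y)+t}.$$
Here $t\in\frac1D\Z$, and the entries of $y$ are integer combinations of the central parts of the colours of $v$. Completing the square turns this sum into
$$q^{\,t-(y,B^{-1}y)}\sum_xq^{(x,Bx)},\qquad\text{with}\quad t-(y,B^{-1}y)\in\tfrac1D\Z.$$
Over $\Z/r\Z$, the form $B$ is congruent to the diagonal form with $\sigma_+$ entries $1$ and $\sigma_-$ entries $-1$, because the two have the same rank and determinant. So the last sum cancels against the normalisation. The final claim of (i) is the case of the maximal torus.

(ii) In a connected $3$-manifold, every $\SL_N$-skein is equivalent to a linear combination of links. Indeed, ribbon graphs reduce to webs, and a sink can be paired with a source and replaced by an antisymmetriser \cite{sikora}. Applying (i) to the Levi subgroup of $\SL_{m+n}$ with blocks of sizes $m$ and $n$ gives $\cD_m\cD_n\subseteq\cD_{m+n}$. The chain of inclusions is the case $n=1$.

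(iii) Take $G=\SL_2$ and $D=2$. Put $x=q^{1/2}$, which is the variable called $q^{1/4}$ in \cite{gl}. The Garoufalidis--L\^e map takes values of the form $\sum_{i=0}^3x^if_i(x^4)$, with each $f_i$ in the Habiro ring. Its value on a link specialises at roots of unity of odd order to the projective invariant, up to a sign that depends only on the link \cite[\S\S2.3 and 3.1]{gl}.

By (i), some linear combination of links has invariant $1$. Clear its denominators. We obtain an element $f$ of the image and a non-zero $p\in\Z[x^{\pm1}]$ such that $f-p$ vanishes at all roots of unity $x$ of large prime order. Write $f-p=\sum_ix^if_i(x^4)$ and regard it as an element of the Habiro ring in the variable $x$. An element of this ring that vanishes at infinitely many roots of unity of prime order is zero \cite{habiro}. Evaluating at the four fourth roots of an arbitrary root of unity, we see that each $f_i$ vanishes at all roots of unity. So each $f_i$ is zero, and $f=p$.
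\end{proof}

\end{document}
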